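\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}\z@{6pt}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother
\newtheorem{thmm}{Theorem}
\renewcommand{\thethmm}{\Alph{thmm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\f}{\mathbf f}
\newcommand{\C}{\mathbb C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\epsilon}

\title[Density of Misiurewicz points]{Density of Misiurewicz points in unicritical algebraic correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Misiurewicz parameters of the correspondences $(w-c)^q=z^p$ are dense in the boundary of the Multibrot set for all integers $p>q\ge2$, except possibly $(p,q)=(3,2),(4,3),(5,4)$. For these three pairs we prove density outside an explicit disk. Apart from these disks, this answers a question of Siqueira.

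The difficulty is that a Misiurewicz parameter must have exactly one bounded critical orbit. We show that, at a boundary point touched by a round disk, every bounded critical orbit approaches the boundary of the convex hull of the filled Julia set, where it can no longer branch. A rigidity argument then separates the finitely many orbits that remain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Douady and Hubbard \cite{DH}, it has been known that Misiurewicz points are dense in the boundary of the Mandelbrot set. The proof is a short application of Montel's theorem. Siqueira \cite{S2} defined Misiurewicz points for the correspondences $z^{p/q}+c$, proved that they are subhyperbolic, and asked whether they are dense in the boundary of the Multibrot set $M_{p,q}$. Montel's theorem does not decide this. The critical point has uncountably many forward orbits, and one of them must be made preperiodic while all the others escape.

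\paragraph{Main results.} Theorem \ref{A} gives a positive answer for all but three pairs $(p,q)$. It covers every polynomial semigroup in the family (the case $q\mid p$), including the example $\langle z^2+c,-z^2+c\rangle$ of \cite{S2}. It also covers the correspondence $z^{5/2}+c$ explored numerically in \cite{S3}. The proof rests on Theorems \ref{B}, \ref{C} and \ref{D}, which describe the critical orbits at a dense set of boundary points.

\paragraph{Earlier work on the family.} The basic theory of these correspondences is developed in \cite{S1} and surveyed in \cite{BLS}. In \cite{S2}, infinitely many Misiurewicz points are found near $c=-2$ for $(p,q)=(4,2)$, by borrowing them from the quadratic family. Their existence, arithmetic and transversality are the subject of \cite{E}. We know of no earlier proof of density for any pair with $q\ge2$.

\paragraph{Application to asymptotic similarity.} Extending a theorem of Tan Lei \cite{T}, Siqueira \cite{S3} showed that $M_{p,q}$ and the filled Julia set are asymptotically similar at a Misiurewicz point, provided a transversality condition holds. He proved that condition for $(4,2)$, and Mandap \cite{M} proved it for coprime pairs. The points we construct satisfy it automatically (Remark \ref{trans}). So similarity holds on a dense subset of the boundary wherever Theorem \ref{A} applies.

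\paragraph{On the methods.} Several ingredients have classical models. Lemma \ref{lag} is a version of the theorems of Gauss--Lucas and Laguerre for fractional powers, and Stawiska \cite{St} proved the backward invariance of the convex hull of a polynomial Julia set. Lemma \ref{ret} is the return-time estimate of \cite{DPU}. Discreteness of local symmetries goes back to Levin \cite{L}, and its use for rigidity appears in \cite{DFG,JX}. The final comparison of escape rates is in the spirit of Baker and DeMarco \cite{BD}. Those results concern single-valued maps, so we prove the versions we need.

\section{Definitions and main results}

Fix integers $p>q\ge2$, put $r=p/q$, and let
\[\f_c(z)=\{w\in\C:(w-c)^q=z^p\}.\]
An \emph{orbit} is a sequence with $z_{n+1}\in\f_c(z_n)$. It is \emph{critical} if $z_0=0$, so that $z_1=c$.

\begin{defi}[\bf Multibrot set and Misiurewicz points \cite{S2}]
The \emph{filled Julia set} $K_c$ consists of the points with at least one bounded orbit, and $M=M_{p,q}=\{c:0\in K_c\}$. A parameter is a \emph{Misiurewicz point} if it has exactly one bounded critical orbit and this orbit is strictly preperiodic.
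\end{defi}

\begin{thmm}[\bf Density]\label{A}
If $(p,q)\ne(3,2),(4,3),(5,4)$, the Misiurewicz points that lie in $\partial M$ are dense in $\partial M$. For these three pairs, they are dense in the part of $\partial M$ where $|c|>9/8$, $|c|>2.27$ and $|c|>4.67$, respectively.
\end{thmm}

\begin{remark}
We do not know whether $\partial M$ meets the three excluded disks. If it does, the question remains open there. The restriction enters only through Theorem \ref{B}.
\end{remark}

\begin{defi}[\bf Unbranched parameter]
Let $\mathcal H_c$ be the convex hull of $K_c$, and let $X_c=K_c\cap\partial\mathcal H_c$. A parameter $c\in\partial M$ is \emph{unbranched} if each point of $X_c$ has exactly one image in $K_c$.
\end{defi}

\begin{thmm}[\bf Convex hull]\label{B}
Put $s=\sin\frac{\pi(q-1)}{pq}\big/\sin\frac\pi q$. A parameter $c\in\partial M$ is unbranched if $q\mid p$ or $|c|>s(1+s)^{1/(r-1)}$. If $(p,q)\ne(3,2),(4,3),(5,4)$, every $c\in\partial M$ is unbranched.
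\end{thmm}

\begin{defi}[\bf Exposed parameter]
A point of $M$ is \emph{exposed} if it lies on the boundary of an open round disk disjoint from $M$.
\end{defi}

A point of $M$ nearest to a given point outside $M$ is exposed, so exposed parameters are dense in $\partial M$.

\begin{thmm}[\bf Finiteness]\label{C}
An exposed unbranched parameter $c_0$ has only finitely many bounded critical orbits. Each satisfies $\dist(z_n,X_{c_0})\to0$.
\end{thmm}

\begin{thmm}[\bf Uniqueness]\label{D}
Let $U$ be an open set meeting $\partial M$, and suppose that every point of $U\cap\partial M$ is unbranched. Then $U$ contains an exposed parameter with exactly one bounded critical orbit.
\end{thmm}

\paragraph{Outline.} Section \ref{s3} sets up the notation and shows how to push disks forward. Theorem \ref{B} is proved in Section \ref{s4}. Section \ref{s5} introduces flat parameters, a robust substitute for exposed ones. Theorems \ref{C} and \ref{D} are proved in Sections \ref{s6} and \ref{s7}, and Theorem \ref{A} follows in Section \ref{s8}.

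\section{Orbits and covered disks}\label{s3}

We write $B(z,t)$ for an open disk, $\mu_k$ for the $k$th roots of unity, and $\Omega_c=\C\setminus K_c$. The letters $C$ and $\kappa$ denote large and small positive constants whose values may change.

We use the following standard facts \cite[\S2]{S1}. The set $K_c$ is compact, and it is connected for $c\in M$. The set $\{(c,z):z\in K_c\}$ is closed. Orbits starting in $\Omega_c$ stay there and tend to infinity, locally uniformly in $(c,z)$.

The points of $\mu_pz$ have the same images, so $K_c$ is $\mu_p$-invariant. For small $c$ there is an invariant disk about $0$, so $0\notin\partial M$. On bounded sets there is $L>1$ such that every $w\in\f_c(z)$ is matched by some $w'\in\f_{c'}(z')$ with
\begin{equation}\label{lip}|w-w'|\le L|z-z'|+|c-c'|.\end{equation}

\begin{lem}[\bf Returns]\label{ret}
Let $(z_n)$ be a bounded critical orbit of $c\in\partial M$. If $|z_j|,|z_{j+k}|\le\eta$ with $k\ge1$, then $\eta\ge e^{-Ck}$. In particular $|z_k|\ge e^{-Ck}$.
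\end{lem}

\begin{proof}
Suppose $0<\eta<e^{-Ck}$ with $C$ large. By \eqref{lip}, each point of the disk $|z|\le3\eta$ has an orbit that after $k$ steps is within $2L^k(3\eta)^r<\eta$ of $z_{j+k}$. For all nearby parameters, each point of this disk therefore has an orbit returning to it. So $c$ is interior to $M$, a contradiction.
\end{proof}

\paragraph{Continuation of orbits.} A critical orbit that does not return to $0$ continues holomorphically in the parameter. We denote the germs by $\Phi_n$, so that $\Phi_1(c)=c$ and $\Phi_{n+1}=\Phi_n^r+c$ for suitable branches.

Outside $M$ no critical orbit visits a point twice. Hence the $\Phi_n$ continue without zeros along all paths in $\C\setminus M$, and they tend to infinity there. The maximum principle for $1/\Phi_n$ shows that $M$ has no isolated points.

A point is \emph{precritical} if it has an orbit through $0$. If $c\in\partial M$, no critical orbit returns to $0$, so each precritical point continues holomorphically in $c$. Moreover, \emph{the closure of the precritical points contains $\partial K_c$}. Indeed, on a disk free of them a bounded orbit extends to holomorphic functions omitting $0$ and $c$, and these are locally bounded by Montel's theorem.

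\paragraph{Escape rates.} The \emph{rate} of an escaping orbit is $G=\lim r^{-n}\log|z_n|>0$. It is harmonic in holomorphic families of escaping orbits. For $|z_0|\ge\max(|c|,C)$,
\begin{equation}\label{rate}
G=\log|z_0|+\re\Gamma,\qquad \Gamma=\sum_{n\ge0}r^{-n-1}\log\frac{z_{n+1}}{z_{n+1}-c}.
\end{equation}
Suppose two orbits of $z_0$ first differ at time $n+1$, with $\tilde z_{n+1}-c=\omega(z_{n+1}-c)$. The term of index $n$ dominates the difference of the two series, so as $z_0\to\infty$,
\begin{equation}\label{diff}
\tilde\Gamma-\Gamma=r^{-n-1}(\bar\omega-1)\frac{c}{z_{n+1}-c}\,(1+o(1)).
\end{equation}

\paragraph{Pushing disks forward.}

\begin{lem}\label{lag}
Let $\Delta$ be a disk with $0\notin\Delta$, or a half-plane with $0\notin\overline\Delta$, and let $1\in\partial\Delta$. The branch of $w^{1/r}$ fixing $1$ maps $\overline\Delta\setminus\{0,1\}$ into $\Delta$.

For each $\kappa>0$ there is $\theta>1$ such that, if $\Delta$ is a disk of radius at most $1/\kappa$ with $\dist(0,\Delta)\ge\kappa$, this branch maps $1+\theta(\Delta-1)$ into $\Delta$.
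\end{lem}

\begin{proof}
The logarithm of a circle $|z-b|=\rho\le|b|$ has curvature of the sign of $\re(b/z)\ge1/2$. The logarithm of a line missing $0$ is a translate of the curve $x=-\log\cos y$. So $\log\Delta$ is convex, with boundary of positive curvature. Multiplication by $1/r$ sends its closure, minus $0$, into its interior, and it multiplies the curvature at $0$ by $r$. The second assertion follows by compactness. For small disks it is clear, since the root is then nearly affine with derivative $1/r$.
\end{proof}

Thus, for any nonzero $x\in\partial\Delta$ and any value $x^r$, a branch of $w^{1/r}$ maps $(x^r/x)\Delta$ into $\Delta$.

\begin{defi}[\bf Covered disk]
Fix $c_0\in\partial M$. A disk $\Delta$ is \emph{$\eps$-covered} if there is a holomorphic map $c:\Delta\to B(c_0,\eps)\setminus M$ such that each $z\in\Delta$ lies on a critical orbit of $c(z)$ at a positive time. In particular $0\notin\Delta$.
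\end{defi}

\begin{lem}\label{cov}
{\rm(i)} Let $\Delta$ be $\eps$-covered, and let a branch $\phi$ of $w^{1/r}$ map a disk $\Delta'$ into $\Delta$. Then the disk $c_0+\Delta'$, with its radius decreased by $\eps$, is $\eps$-covered.

{\rm(ii)} An open disk or half-plane that is a limit of $\eps$-covered disks, with $\eps\to0$, contains no precritical point of $\f_{c_0}$. Hence it misses $\partial K_{c_0}$.
\end{lem}

\begin{proof}
For (i), invert $w\mapsto w+c(\phi(w))$ by Rouch\'e's theorem. For (ii), let $\xi(c)$ continue a precritical point in the limit set. By Rouch\'e's theorem, $z=\xi(c(z))$ has a solution. Then $0$ is periodic for $c(z)\notin M$, which is absurd.
\end{proof}

An \emph{ordinary step} will mean the following. Given a covered disk $\Delta$ with a marked boundary point $x$, apply (i) to $\Delta'=(x^r/x)\Delta$. Up to errors of size $\eps$, the marked point moves to $x^r+c_0$, the radius is multiplied by $|x|^{r-1}$, and the inner normal turns by $\arg(x^r/x)$.

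\section{Proof of Theorem \ref{B}}\label{s4}

Let $c\in\partial M$ and $K=K_c$. Since $p\ge3$ and $0\ne c\in K$, the origin is interior to $\mathcal H_c$. A \emph{support pair} $(x,\nu)$ consists of $x\in X_c$ and a unit vector $\nu$ with $\re((z-x)\bar\nu)\le0$ on $K$. By symmetry,
\begin{equation}\label{angle}|\arg(x\bar\nu)|\le\pi/p.\end{equation}
Let $\hat{\mathcal H}$ be the convex hull of $\bigcup_{\omega\in\mu_q}\omega(K-c)$.

\begin{lem}\label{hull}
Let $x\in\partial\mathcal H_c$ have outer normal $\nu$. Let $w$ be a value of $x^r$, and let $m$ be the direction of $\nu w/x$. Then $\re((w'-w)\bar m)<0$ for all $w'\in\hat{\mathcal H}\setminus\{w\}$. Moreover $|x|>1$.
\end{lem}

\begin{proof}
If $w'\ne w$ and $\re((w'-w)\bar m)\ge0$, Lemma \ref{lag} puts a root of $w'$ beyond the supporting line at $x$, hence in $\Omega_c$. All its images $c+\omega w'$ then lie in $\Omega_c$. This proves the inequality on each $\omega(K-c)$, and so on the convex hull.

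Now choose $x$ of least modulus $h$, so that $w=h^rm$. The distinct points $hm-\omega c$ lie in $\hat{\mathcal H}$ and have mean $hm$. Hence $h<h^r$, that is, $h>1$.
\end{proof}

In particular, if $(x,\nu)$ is a support pair and $c+w\in K$, then $(c+w,m)$ is a support pair. We call it an \emph{image} of $(x,\nu)$.

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that a support pair has two images $(y_1,m)$ and $(y_2,\omega m)$, where $y_1=c+w$, $y_2=c+\omega w$ and $\omega\in\mu_q\setminus\{1\}$.

If $\omega\in\mu_p$, the points $y_1-\bar\omega c\ne w$ and $\bar\omega y_2-c$ lie in $\hat{\mathcal H}$ and have midpoint $w$. This contradicts Lemma \ref{hull}, and it settles the case $q\mid p$.

Otherwise $\omega=\zeta e^{i\gamma}$ with $\zeta\in\mu_p$ and $0<\gamma<2\pi/p$. Here $\gamma$ is a multiple of $2\pi/pq$, so both $\gamma$ and $2\pi/p-\gamma$ are at most $\varphi=2\pi(q-1)/pq$.

The points $y_1$, $\bar\zeta y_2$, $e^{2\pi i/p}y_1$ have normals $m$, $e^{i\gamma}m$, $e^{2\pi i/p}m$, so they occur in this order on $\partial\mathcal H_c$. Hence the arguments of $y_1$ and $\bar\omega y_2$ differ by at most $\varphi$. Their moduli lie in $[R\cos\frac\pi p,R]$, where $R=\max_K|z|$. Since $\varphi\ge\pi/p$, we have $1+\cos\frac\pi p\ge2\cos\varphi$, and so their distance is largest when both moduli equal $R$. Thus
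\[2|c|\sin\frac\pi q\le|c|\,|1-\bar\omega|=|y_1-\bar\omega y_2|\le2R\sin\frac\varphi2,\]
that is, $|c|\le sR$. Every point of $K$ has an image in $K$, so $R^r\le R+|c|$. Therefore
\begin{equation}\label{tie}|c|^{r-1}\le s^{r-1}(1+s).\end{equation}
This proves the first assertion. For the second, we show that \eqref{tie} fails on $\partial M$. Note that $s<1$ and that the right side of \eqref{tie} decreases with $p$.

Let $q=2$ and $p\ge5$. If $|c|\le1/2$, each point with $|z|^2\le1/2$ has an image $w$ with $|w|^2\le|c|^2+|z|^p\le1/2$, so $c\in M$. But \eqref{tie} gives $|c|\le s(1+s)<0.41$.

Let $q\ge3$. Each $z$ has an image $w$ with
\[|w|^2\le|c|^2+|z|^{2r}-2|c||z|^r\cos\tfrac\pi q.\]
If $|c|^{r-1}\le2\cos\frac\pi q$, each point of the disk $|z|\le|c|$ therefore has an image in that disk, and $c\in M$. So it suffices to check $s^{r-1}(1+s)<2\cos\frac\pi q$. For $(5,3)$, $(6,4)$, $(6,5)$, $(7,6)$ the left side is below $0.89$, $1.14$, $1.58$, $1.65$, and the right side is at least $1$, $1.41$, $1.61$, $1.73$. For $q\ge7$, $p=q+1$ and $t=\pi/q$, concavity of the sine gives
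\[1-s\ge\frac{2t\cot t}{q+1}\ge\frac{2-t^2}{q+1}>t^2\ge2-2\cos t.\qedhere\]
\end{proof}

From now on $c_0\in\partial M$ is unbranched, $X=X_{c_0}$, and $V_\eta$ is the closed $\eta$-neighborhood of $X$.

\begin{lem}\label{T}
There are $\delta_0>0$, $\Lambda>1$ and a holomorphic branch $T_c=T_{c_0}+c-c_0$ of $\f_c$ on $V_{\delta_0}$ with the following property. For $c$ near $c_0$ and $z\in V_{\delta_0}$, we have $|z|^{r-1}\ge\Lambda$, and $T_c(z)$ is the only image of $z$ that can lie in $K_c$. The set $X$ is totally disconnected.
\end{lem}

\begin{proof}
The first part follows from Lemma \ref{hull} and compactness, since $z\notin K_c$ is an open condition. The map $T_{c_0}$ sends $X$ into $X$, is locally injective, and multiplies lengths by at least $r$. If $X$ contained an arc, it would therefore equal $\partial\mathcal H_{c_0}$. Following $T_{c_0}$ along this curve from $x$ to $e^{2\pi i/p}x$ multiplies $T_{c_0}-c_0$ by $e^{2\pi i/q}$. These two points have the same images, so $x$ would have two images in $K_{c_0}$.
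\end{proof}

\section{Flat parameters}\label{s5}

\begin{defi}[\bf Approach]
Let $F\subset\C$ be closed. An \emph{$\eta$-approach} to $y$ of \emph{height} $\eps$ is a family of unit vectors $\nu(t)$, $0<t\le\eps$, such that $|\nu(t)-\nu(t')|\le\eta$ for $t\le t'\le2t$, and the disks
\[B\big(y+t\nu(t),(1-\eta)t\big)\]
miss $F$. It is \emph{exact} if, for small $t$, the vector $\nu(t)=\nu$ is constant and $B(y+t\nu,t)$ misses $F$.
\end{defi}

We call a point of $F$ with such an approach \emph{flat}. For fixed $\eta$ and $\eps$, flat points form a closed set. Exposed parameters are those with an exact approach relative to $M$.

\begin{lem}[\bf Nearest points]\label{near}
Suppose the conditions for an $\eta$-approach to $y$ hold for $t\ge2s$, and put $\nu=\nu(2s)$. Suppose also, for a small $\delta$, that
\[B(y+2s\nu,2(1-\delta)s)\cap F=\emptyset,\quad|b-y-s\nu|\le\delta s,\quad\dist(b,F)\le(1+\delta)s.\]
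Then each $y'\in F$ nearest to $b$ lies within $C\sqrt\delta\,s$ of $y$. It has an exact $(\eta+C\sqrt\delta)$-approach with the same directions for $t\ge2s$.
\end{lem}

\begin{proof}
Normalize $y=0$ and $s=\nu=1$. Then $|y'|^2-2\re y'\le C\delta$ and $|y'|^2-4\re y'\ge-C\delta$, so $|y'|^2\le C\delta$. Use the given directions for $t\ge2$, the direction $\nu$ for $1/2\le t\le2$, and the direction of $b-y'$ for $t<1/2$.
\end{proof}

\begin{lem}[\bf Pivoting]\label{piv}
Let $y$ be a non-isolated point of $F$ with an exact $\eta$-approach, and let $\eta'>\eta$. Then $y$ is a limit of other points of $F$ with exact $\eta'$-approaches of the same height and the same top direction.
\end{lem}

\begin{proof}
Let $\nu$ be the final direction. Consider the angles $\vartheta\ge0$ for which there is $t>0$ such that all disks $B(y+t\nu e^{i\varphi},t)$, $0\le\varphi\le\vartheta$, miss $F$. Their supremum $\vartheta_*$ is finite because $y$ is not isolated. Take such a $\vartheta>\vartheta_*-\delta$. Turning slowly at small scales, we modify the approach so that its final direction is $\nu e^{i\vartheta}$.

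For every small $s$ there is $\varphi\in(\vartheta,\vartheta+2\delta]$ such that $B(b,s)$ meets $F$, where $b=y+s\nu e^{i\varphi}$. A point of $F$ nearest to $b$ differs from $y$. Apply Lemma \ref{near}, with $\delta$ small.
\end{proof}

We return to the dynamics near $c_0$.

\begin{lem}[\bf Charts]\label{chart}
There are $\kappa_0,A_0>0$ with the following property. Let $c$ be near $c_0$, let $\Phi_n$ be univalent on $B(c,\eps)$ with $|\Phi_n'(c)|\ge A_0$, and let $\Phi_j(c)\in V_{\delta_0/2}$ and $\Phi_{j+1}=T_c(\Phi_j)$ for $n\le j<m$. Then $|\Phi_{j+1}'(c)|\ge r|\Phi_j'(c)|$ for these $j$. On the disk about $c$ of radius $\kappa_0\min(\eps,1/|\Phi_m'(c)|)$, these $\Phi_j$ take values in $V_{\delta_0}$, and $|\Phi_m'/\Phi_m'(c)-1|\le1/2$.
\end{lem}

\begin{proof}
We have $\Phi_{j+1}'=T_c'(\Phi_j)\Phi_j'+1$ and $|T_c'|\ge r\Lambda$, which gives the growth. On the stated disk, Koebe's theorem controls $\Phi_n'$. Inductively $|\Phi_j-\Phi_j(c)|\le2\kappa_0r^{j-m}$, and the relative errors in the derivative sum to $O(\kappa_0+1/A_0)$.
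\end{proof}

Call $(z,\nu)$ \emph{$\eta$-supporting} if it is within $\eta$ of a support pair of $K_{c_0}$. By Lemma \ref{cov}(ii), a half-plane obtained as a limit of covered disks lies in $\Omega_{c_0}$. Compactness then gives the next lemma.

\begin{lem}\label{big}
For each $\eta>0$ there is $R$ with the following property. Let $|c-c_0|\le1/R$ and $z\in K_c$. If a $1/R$-covered disk of radius at least $R$ has a boundary point within $1/R$ of $z$, with inner normal $\nu$, then $(z,\nu)$ is $\eta$-supporting.
\end{lem}

\begin{lem}[\bf Propagation]\label{prop}
For each small $\eta>0$ there are $\eta'>0$ and integers $k,A$ with the following property. Let $|c-c_0|\le1/A$, and let $c$ have an $\eta'$-approach of height $\eps\le1/A$ relative to $M$. Let $z_j=\Phi_j(c)$ be a bounded critical orbit. Suppose that, for some $n\le m$, the map $\Phi_n$ is univalent on $B(c,\eps)$ and
\[|\Phi_n'(c)|\ge A,\qquad|\Phi_m'(c)|\,\eps\ge1,\qquad z_j\in V_\eta\ \ (n\le j\le m+k).\]
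Then $(z_j,\nu_j)$ is $\eta$-supporting for all $j>m+k$, where $\nu_j$ is the direction of $\Phi_j'(c)\,\nu(1/|\Phi_j'(c)|)$.
\end{lem}

\begin{proof}
Assume inductively that $z_n,\dots,z_{j-1}\in V_\eta$, and put $i=j-k$. By Lemma \ref{chart}, the image under $\Phi_i$ of the approach disk at scale $\kappa/|\Phi_i'(c)|$ contains a $C/A$-covered disk of radius $\kappa/4$. This disk has a boundary point within $C\eta'$ of $z_i$.

Take $k$ ordinary steps along the orbit. Up to errors $O(L^k(\eta'+1/A))$, the radius grows at least by the factor $\Lambda^k$, the marked point arrives at $z_j$, and the normal becomes $\nu_j$. Take $R$ from Lemma \ref{big} for $\eta/2$. Choose $k$ with $\Lambda^k\kappa\ge8R$, and then choose $\eta'$ and $1/A$ small.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s6}

Let $c_0$ be exposed and unbranched, and fix a bounded critical orbit $(z_n)$. Our task is to reach the hypotheses of Lemma \ref{prop}. The obstacle is that the orbit might keep returning close to the branch point $0$.

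Use a Euclidean coordinate $u$ on the parameter plane in which $c_0$ is the origin and $D=B(t_0,t_0)$ misses $M$. Put
\[d_n=\prod_{j=1}^{n-1}\frac{r(z_{j+1}-c_0)}{z_j},\qquad b_n=\Big|\frac{d_n}{z_n}\Big|,\qquad S_n=b_1+\dots+b_n.\]
Let $\eps_n$ be the largest $\eps\le t_0$ such that $\Phi_1,\dots,\Phi_n$ are holomorphic on $|u|<\eps$ and
\[\sum_{j\le n}\ \sup_{|u|<\eps}|\Phi_j/z_j-1|\le\tfrac12.\]
Put $\ell_n=-\log\eps_n$. The function $\Phi_n$ is holomorphic and bounded by $C$ on $|u|<\eps_{n-1}$. By the Schwarz lemma,
\begin{equation}\label{osc}
\ell_n-\ell_{n-1}\ge\delta>0\ \Longrightarrow\ \sup_{|u|<\eps_n}|\Phi_n/z_n-1|\ge\tfrac12(1-e^{-\delta}).
\end{equation}
The rate $G$ of the continued orbit is positive and harmonic on $D$, so $G(t)\ge\kappa t$ by Harnack's inequality. Also $G(\eps_n/2)\le Cr^{-n}$. Hence
\begin{equation}\label{hopf}\ell_n\ge n\log r-C.\end{equation}

Let $F_1=c+w,F_2,\dots$ be the orbit that follows $\Phi_1,\Phi_2,\dots$. For $j\le n$, $|u|<\eps_{n-1}$ and $S_{j-1}|w|\le\kappa$, induction on $j$ gives
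\begin{equation}\label{shadow}
F_j-\Phi_j=d_jw\,e^{E(u,w)},\qquad|E|\le C\big(|u|/\eps_{n-1}+S_{j-1}|w|\big),
\end{equation}
with $E$ holomorphic. It follows that
\begin{equation}\label{trap}
S_{s-1}|z_s|^r\le\kappa\ \Longrightarrow\ |d_s||z_s|^{r-1}\ge\kappa.
\end{equation}
Otherwise each point of $|z|\le3|z_s|$ would have an orbit entering $|z|\le2|z_s|$ after $s$ steps, and $c_0$ would be interior to $M$.

\begin{lem}\label{jump}
$\ell_n-\ell_{n-1}=o(n)$.
\end{lem}

\begin{proof}
Suppose that $\ell_n-\ell_{n-1}\ge\delta n$ along a subsequence. Consider the Taylor series of $\Phi_n$ for $e^{-2\delta n/3}\le|u|/\eps_{n-1}\le e^{-\delta n/3}$. Since $|z_n|\ge e^{-Cn}$, the terms beyond a fixed degree sum to $o(|z_n|)$. By \eqref{osc} and the Schwarz lemma, the largest term is much bigger than $|z_n|$. The logarithms of the moduli of the terms are affine in $\log|u|$, with distinct integer slopes. So one nonconstant term dominates on an annulus $t_1<|u|<t_2$ with $\log(t_2/t_1)\ge\delta'n$. Put
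\[\Sigma=\{t_1<|u|<t_2,\ |\arg u|<0.45\pi\}\subset D.\]
With $\phi=\Phi_n$, $s=n$ and some $\beta\ge1$, the following hold uniformly on $\Sigma$:
\begin{enumerate}
\item $\phi(u)$ occurs, at a time at least $n$, on a critical orbit that begins with $\Phi_1(u),\dots,\Phi_n(u)$;
\item $\phi=\alpha u^\beta(1+o(1))$ and $|\phi|\le C$;
\item $s\le n$, $|\phi|\ge|\Phi_s|$ and $|\phi/z_s|\to\infty$.
\end{enumerate}
From any such $\phi$ we will construct another, with exponent $r\beta$, after reducing $\log(t_2/t_1)$ by $o(n)$. Since $e^{-Cn}\le|\phi|\le C$ forces $\beta\log(t_2/t_1)\le Cn$, finitely many repetitions give a contradiction.

Put $w=\phi^r$, and let $(\rho_1,\rho_2)$ be the range of $|w|$ on $\Sigma$. Call $j<s$ \emph{central} if $\rho_1e^{\sqrt n}\le1/S_j\le\rho_2e^{-\sqrt n}$.

\smallskip
\emph{Claim: $b_j/S_j\to0$ uniformly over central $j$.} Suppose that $b_j\ge\kappa S_j$ along a subsequence, and put $v=d_jw/z_j$. By \eqref{shadow} at $u=0$, we may assume that $F_j/z_j$, as a function of $v$, converges near $v=0$ to a function $Y$ with $Y(0)=Y'(0)=1$. After rescaling $u$, we may also assume that $v(u)\to A u^{r\beta}$ on the whole sector $|\arg u|<0.45\pi$, with $|A|=1$.

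The ratio $F_j(u,w(u))/\Phi_j(u)$ continues holomorphically to $\Sigma$ and omits $0$. It also omits $\mu_p$. Indeed, if $F_j\in\mu_p\Phi_j$, then $\Phi_{j+1}$ is an image of $F_j$, so by (1) a critical orbit visits $\Phi_{j+1}$ twice. These ratios thus form a normal family. By \eqref{shadow} and the Schwarz lemma in $u$, any limit equals $Y(A u^{r\beta})$ near the vertex. Hence $Y$ continues to a sector of opening $0.9\pi r\beta>2\pi/q$.

The $q$ choices of $w=\phi^r$ rotate this sector by $\mu_q$. So $Y$ continues along every ray and is entire. It is nonconstant and omits $0$ and $\mu_p\setminus\{1\}$, contrary to Picard's theorem. The claim follows.

\smallskip
Let $k$ be the first index below $s$ with $1/S_k<\rho_1e^{\sqrt n}$, or let $k=s$ if there is none. By the claim, $S_{k-1}\rho_2\le e^{o(n)}$. Shorten $\Sigma$ so that $S_{k-1}|w|\to0$ and $|w|\ge\rho_1e^{2\sqrt n}$. Then $F_k-\Phi_k=d_kw(1+o(1))$ by \eqref{shadow}.

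If $k<s$, then $b_k|w|\to\infty$, so $|d_kw|\gg|z_k|\ge|\Phi_k|/2$. If $k=s$, then \eqref{trap} and (3) give $|d_sw/\phi|=|d_s||\phi|^{r-1}\to\infty$. In both cases $F_k=d_kw(1+o(1))$, and $F_k$ satisfies (1)--(3) with index $k$ and exponent $r\beta$.
\end{proof}

Fix $\lambda$ with $\frac12\log r\le\lambda<\log r$; it will be specified later. By \eqref{hopf}, there are infinitely many $n$ such that
\begin{equation}\label{good}\ell_j-\ell_n\ge\lambda(j-n)\quad\text{for all }j\ge n.\end{equation}
For the rest of the proof, $n\to\infty$ through such values. Put $m(t)=\sup_{|u|<t}|\Phi_n-z_n|$.

\begin{lem}\label{time}
For each small $\sigma>0$ and large $n$ there is $j$ with $\sigma n\le\ell_j-\ell_n\le2\sigma n$ and
\[|d_j/d_n|\ge e^{\ell_j-\ell_n-o(n)}.\]
Moreover $m(\eps_j)$, $|z_i|$ and $|d_i/d_n|$ are at least $e^{-C\sigma n}$ for $n\le i\le j$, with $C$ independent of $\sigma$.
\end{lem}

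\begin{proof}
The indices $j$ in the stated range satisfy $j-n\le2\sigma n/\lambda$. By Lemma \ref{jump}, their increments $\ell_j-\ell_{j-1}$ are $o(n)$ and sum to $\sigma n-o(n)$. Increments below $\lambda/4$ contribute at most $\sigma n/2$, so the number of other increments tends to infinity. By Lemma \ref{ret}, for fixed $\delta$ only boundedly many of these indices have $|z_j|\le e^{-\delta n}$. We may thus choose $j$ with $\ell_j-\ell_{j-1}\ge\lambda/4$ and $|z_j|\ge e^{-o(n)}$.

On $|u|<\eps_j$ the distortion along the orbit is bounded, so \eqref{osc} gives
\[\kappa|z_j|\le\sup|\Phi_j-z_j|\le C|d_j/d_n|\,m(\eps_j)+CnL^{j-n}\eps_n.\]
For small $\sigma$ the last term is exponentially small, by \eqref{hopf}. Thus $|d_j/d_n|\,m(\eps_j)\ge e^{-o(n)}$. All the assertions follow from this, using $m(\eps_j)\le C\eps_j/\eps_n$ and $r|z_i|^{r-1}=|d_{i+1}/d_i|\le L$.
\end{proof}

\begin{lem}\label{mono}
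Along a subsequence there are $k\ge1$, $\tau>0$, $t=e^{-o(n)}\eps_n$ and $\alpha$, with $|\alpha|t^k=e^{-o(n)}$, such that
\[\Phi_n-z_n=\alpha u^k(1+o(1))+O(e^{-\tau n})\qquad(|u|\le2t).\]
The last term is absent if $k=1$.
\end{lem}

\begin{proof}
Write $\Phi_n-z_n=\sum\alpha_k(u/\eps_n)^k$, so that $|\alpha_k|\le C$. Pass to a subsequence with $-\frac1n\log|\alpha_k|\to e_k\in[0,\infty]$ for each $k$. Lemma \ref{time} gives $m(e^{-\sigma n}\eps_n)\ge e^{-C\sigma n}$ for all small $\sigma$. Hence for each such $\sigma$, some $k\le C+1$ has $e_k\le C\sigma$. So some $e_k$ vanishes. Take the least such $k$, and take $t$ small enough to make the higher terms negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Fix a small $\eta$, and take $R$ from Lemma \ref{big}. By Lemma \ref{mono}, $\Phi_n(D\cap\{|u|<t\})$ contains an $\eps_n$-covered disk of radius $e^{-o(n)}$ with a boundary point within $e^{-\tau n/2}$ of $z_n$. If $k\ge2$, it contains two such disks whose normals make the angle $0.8\pi$.

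We push such a disk along the orbit, obtaining disks $\Delta_i$ with marked points $x_i$. Whenever the radius exceeds $R$, we replace the disk by the tangent disk of radius $R$. By \eqref{lip} and \eqref{hopf}, there is $\kappa_1>0$ such that all errors are exponentially small for $i\le n+\kappa_1n$. Take $\sigma\ll\kappa_1$ and $j$ from Lemma \ref{time}. Up to time $j$ the errors are then negligible compared with $|z_i|$ and with the radii.

\smallskip
\emph{One step in four gains a definite factor.} By Lemma \ref{ret} there is $\eta_*>0$ such that any four consecutive times include $i,i+1$ with $|z_i|,|z_{i+1}|\ge\eta_*$. Take an ordinary step at time $i$. Then $\dist(0,\Delta_{i+1})\ge\kappa$, where $\kappa$ depends only on $R$ and $\eta_*$. Otherwise, in the limit, $-c_0$ lies in the closure of $(x_i^r/x_i)\Delta_i$ and differs from $0$ and $x_i^r$. Lemma \ref{lag} then puts a root of $-c_0$ inside $\Delta_i$. This root is precritical, contrary to Lemma \ref{cov}(ii).

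So at time $i+1$ the second part of Lemma \ref{lag} lets us multiply the radius by an extra factor $\theta>1$. This factor is independent of $\lambda$, and we choose $\lambda>\lambda':=\log r-\frac14\log\theta$.

\smallskip
\emph{The disks become large.} If the radius stayed below $R$ until time $j$, then by Lemma \ref{time} and \eqref{good} it would be at least
\[|d_j/d_n|\,e^{-\lambda'(j-n)-o(n)}\ge e^{(1-\lambda'/\lambda)(\ell_j-\ell_n)-o(n)}\longrightarrow\infty.\]
So it reaches $R$ by time $j$. Lemma \ref{big} then puts $z_i$ in $V_\eta$, where ordinary steps increase the radius. Hence the radius stays equal to $R$, and $z_i$ with the normal of $\Delta_i$ is $\eta$-supporting, for $j\le i\le n+\kappa_1n$.

If $k\ge2$, we obtain two such normals at one point, making the angle $0.8\pi+o(1)$. This contradicts \eqref{angle}, since $2\pi/p\le2\pi/3$. So $k=1$.

\smallskip
\emph{Conclusion.} Let $\eps=te^{-C'\sigma n}$ with $C'$ a large constant. On $|u|<\eps$ and for $n\le i\le j$, Lemma \ref{time} shows inductively that $|\Phi_i-z_i|=o(|z_i|/n)$ and $\Phi_i'=\alpha(d_i/d_n)(1+o(1))$, which is exponentially large. Thus $\Phi_j$ is univalent there, and $|\Phi_j'(c_0)|\eps\ge e^{-C\sigma n}$.

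By Lemma \ref{chart}, after $C\sigma n$ more steps the derivative exceeds $1/\eps$. This happens well before time $n+\kappa_1n$. So Lemma \ref{prop} applies, and the orbit stays in $V_\eta$ forever. As $\eta$ was arbitrary, $\dist(z_i,X)\to0$.

By Lemma \ref{T}, each bounded critical orbit is therefore determined by a finite initial segment. These orbits form a compact set in the product topology, so there are finitely many.
\end{proof}

The hypotheses of Lemma \ref{prop} involve finitely many iterates, and they persist for nearby parameters. So does the escape of finitely many side branches. The proof therefore gives the following.

\begin{cor}\label{stab}
Let $\Phi^1_n,\dots,\Phi^N_n$ continue the bounded critical orbits of $c_0$, using $T_c$ from some time on. For each $\eta>0$ there are $\eta'>0$, $n_0$ and a neighborhood of $c_0$ with the following property. If $c$ lies in this neighborhood and has an $\eta'$-approach of height $t_0$, then each bounded critical orbit of $c$ is one of the $N$ sequences $\Phi^i_n(c)$. From time $n_0$ on, such an orbit is $\eta$-supporting as in Lemma \ref{prop}, and Lemma \ref{chart} applies to it.
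\end{cor}

\section{Proof of Theorem \ref{D}}\label{s7}

The contradiction will come from the following lemma.

\begin{lem}[\bf Rigidity]\label{rig}
Two distinct holomorphic families of escaping critical orbits, defined on a disk of parameters, cannot have proportional rates.
\end{lem}

\begin{proof}
Fix $\alpha>0$. Let $\mathcal R$ be the set of germs of such pairs of families, not returning to $0$, with $\tilde G=\alpha G$. Suppose that $\mathcal R\ne\emptyset$.

A germ based at a large $c$ continues along a ray to infinity. Apply \eqref{rate} with starting point $c$. It gives $\alpha=1$ and shows that $\tilde\Gamma-\Gamma$ is constant. But by \eqref{diff} this difference is nonzero and tends to $0$. So the base points of $\mathcal R$ are bounded, and $G^*=\sup_{\mathcal R}G$ is finite.

Among the limits of base points along which $G\to G^*$, choose $c^*$ of largest modulus. Along a subsequence both orbits converge to escaping orbits of $c^*$, so both are large at some fixed time. Up to that time they are branches of finitely many algebraic functions. These become holomorphic on a small disk under a substitution $c=c^*+s^k$, and the later terms then continue over the same disk.

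Our germs therefore extend over the $s$-disk, and they belong to $\mathcal R$ for $s\ne0$. Their rates are harmonic, are at most $G^*$, and approach $G^*$ at points tending to $0$. By Harnack's inequality they tend to $G^*$ on the whole disk. This contradicts the choice of $c^*$.
\end{proof}

Among the exposed parameters in $U$, choose $c_0$ with the least number $N$ of bounded critical orbits. Suppose that $N\ge2$, and let $\Phi_n$ and $\tilde\Phi_n$ continue two of them. We will show that $N\ge2$ produces a pair forbidden by Lemma \ref{rig}.

\paragraph{Choice of constants.} Since $X$ is totally disconnected, there is $\delta>0$ such that every $\delta$-chain in $V_\delta$ has diameter less than $\kappa\delta_0$. Then there is $k_0$ with the following property, for $c$ near $c_0$.
\begin{quote}
$(*)$ If $y_0,\dots,y_{k_0}$ are close together, their $T_c$-orbits stay in $V_\delta$, and $|(y_{i+1}-y_i)-(y_1-y_0)|\le\frac12|y_1-y_0|$ for all $i$, then $y_1=y_0$.
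\end{quote}
Indeed, if $y_1\ne y_0$, iterate until the diameter first exceeds $\kappa\delta_0$. By Koebe's theorem the steps are then $O(1/k_0)<\delta$, a contradiction.

Let $\eta_0$ be the constant $\eta'$ of Corollary \ref{stab} for $\eta=\delta$. A parameter near $c_0$ with an exact $\eta_0$-approach is exposed, so it has at least $N$ bounded critical orbits. By the corollary, we obtain:
\begin{quote}
$(**)$ At such a parameter, \emph{both} orbits $\Phi_n$ and $\tilde\Phi_n$ stay in $V_\delta$ for $n\ge n_0$.
\end{quote}
Here and below, approaches relative to $M$ have height $t_0$.

Next choose $\eta_1,\rho,\eta_2$, each sufficiently small in terms of its predecessors. In particular
\[8^{k_0}\eta_1\ll\eta_0^2,\qquad\rho\ll\eta_1^2,\qquad\eta_2\ll\rho.\]
Finally choose $\eta_3\ll\eta_2$ no larger than the constant $\eta'$ of Corollary \ref{stab} for $\eta=\eta_2$.

Consider the parameters very near $c_0$ with an exact $\eta$-approach for some $\eta<\eta_3$. By Lemma \ref{piv} none of them is isolated among the others, so their closure $P\subset\partial M$ is uncountable. The conclusion of $(**)$ holds on $P$ by continuity.

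Fix a transcendental $a\in P$, and write $K=K_a$, $T=T_a$, $z_n=\Phi_n(a)$ and $\tilde z_n=\tilde\Phi_n(a)$. Automorphisms of $\C$ carry $a$ to arbitrarily large parameters, where all critical orbits escape. So $(z_n)$ is not preperiodic.

\paragraph{Comparing the two orbits.} Let $m(n)$ be the largest $m$ with $|\tilde\Phi_m'(a)|\le|\Phi_n'(a)|$. By Lemma \ref{chart}, the maps
\[h_n=\tilde\Phi_{m(n)}\circ\Phi_n^{-1}\]
are univalent on $B(z_n,\kappa_0/2)$, with $1/C\le|h_n'|\le C$. A \emph{limit state} $(x,\nu,h)$ is a subsequential limit of $(z_n,\nu_n,h_n)$. Both $(x,\nu)$ and its image under $h$ are $C\eta_2$-supporting.

A point $y$ of a closed set is \emph{$\eta$-admissible} for this state if it has an $\eta$-approach $\nu_y$ of height $\rho$, with $|y-x|\le\eta\rho$ and $|\nu_y(\rho)-\nu|\le\eta$.

\begin{lem}\label{share}
Let $\eta_1\le\eta\le8^{k_0+1}\eta_1$. An $\eta$-admissible point of one of the sets $K$ and $h^{-1}(K)$ is a $2\eta$-admissible point of the other. Its $T$-orbit stays in $V_\delta$.
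\end{lem}

\begin{proof}
Let $n$ run along the subsequence defining the state. Let $M_n$ be the image under $\Phi_n$ of the part of $M$ in its chart. We use two facts.

(a) Each boundary point of $K$ or of $h^{-1}(K)$ is a limit of points of $M_n$. To see this, approximate the corresponding point of $\partial K$ by a precritical point $\xi$, and solve $\Phi_n(c)=\xi(c)$ or $\tilde\Phi_{m(n)}(c)=\xi(c)$.

(b) By $(**)$, a limit of points of $M_n$ coming from parameters with exact $\eta_0$-approaches lies in $K\cap h^{-1}(K)$. Its orbit stays in $V_\delta$.

Let $y$ be admissible for $F$, one of the two sets, and put $\Delta(t)=B(y+t\nu_y(t),(1-2\eta)t)$. We claim that, for each $t_1>0$ and large $n$, the set $M_n$ misses $\Delta(t)$ for $t_1\le t\le\rho$.

We descend through dyadic ranges of $t$. Suppose that $M_n$ meets $\Delta(t)$ but misses the disks of scale at least $2t$. Pull these disks back by $\Phi_n$, whose distortion is $O(\rho)$, and use the approach to $a$ at larger scales. Lemma \ref{near} applies with constants $C\eta$. It shows that a point of $M$ nearest to the pulled-back center of $\Delta(t)$ has an exact $\eta_0$-approach. The image of this point lies at distance at least $\eta t_1/2$ from $F$. For large $n$ this contradicts (b), which proves the claim.

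By (a), the connected set $\bigcup_t\Delta(t)$ misses the boundaries of both sets. The center of $\Delta(\rho)$ lies outside both, since $\eta_2\ll\rho$. So the whole union lies outside both.

Finally, $y\in\partial F$ is a limit of points of $M_n$ by (a). The same nearest-point construction and (b) give points of $K\cap h^{-1}(K)$, with orbits in $V_\delta$, within $Ct$ of $y$. Let $t\to0$.
\end{proof}

\begin{lem}[\bf Discreteness]\label{disc}
Two sufficiently close limit states have the same map $h$, on the common part of their domains.
\end{lem}

\begin{proof}
Let the maps be $h$ and $h^\sharp$, and put $\gamma=h^{-1}\circ h^\sharp$, which is close to the identity. Let $y\in K$ be $\eta$-admissible for the first state. Apply Lemma \ref{share} to the second state, then apply $\gamma$, and then apply Lemma \ref{share} to the first state. This shows that $\gamma(y)$ is an $8\eta$-admissible point of $K$. Starting from $\eta=\eta_1$ we can repeat this $k_0$ times, and $(*)$ gives $\gamma(y)=y$.

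It remains to find infinitely many $\eta_1$-admissible points of $K$. The images of the approach disks of $a$ miss $M_n$, so by (a) their limits miss $\partial K$, and hence $K$. Thus $x$ is $C\rho$-admissible. Lemma \ref{near} gives a $C\sqrt\rho$-admissible point with an exact approach. Since $K$ is connected, Lemma \ref{piv} gives infinitely many $\eta_1$-admissible points accumulating there. So $\gamma$ is the identity.
\end{proof}

For large $n$, let $h_n^*$ be the map of a limit state nearest to $(z_n,\nu_n,h_n)$. Then
\begin{equation}\label{exact}
h^*_{n+1}\circ T=T^{m(n+1)-m(n)}\circ h_n^*,\qquad h_n^*(z_n)=\tilde z_{m(n)}.
\end{equation}
Indeed, the $h_n$ satisfy the first relation up to $o(1)$, so their limits satisfy it exactly, and Lemma \ref{disc} identifies those limits with the $h_n^*$. The distance $|h_n^*(z_n)-\tilde z_{m(n)}|$ then tends to $0$ and never decreases, so it vanishes.

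Fix a limit state $(x,\nu,h)$, and let $\mathcal N$ be a sequence of large times converging to it, so that $h_n^*=h$ on $\mathcal N$. Put $B=B(x,\rho)$. For $n<n'$ in $\mathcal N$, the inverse branch $g$ of $T^{n'-n}$ along the orbit maps $B$ into itself, and $h=T^{m(n')-m(n)}\circ h\circ g$. As $n'\to\infty$, its fixed point tends to $z_n$, which is not periodic. So we obtain two such branches $g_1,g_2$ with distinct fixed points $x_1,x_2$.

The periodic points $x_i$ and $h(x_i)$ have equal multipliers under the corresponding iterates of $T$. For large $c$, a cycle of length $k$ has multiplier of modulus asymptotic to $r^k|c|^{k(1-1/r)}$. Since $a$ is transcendental, the two lengths agree. Replacing $g_1,g_2$ by iterates, we may assume that, for a single $k$,
\begin{equation}\label{loops}h=T^k\circ h\circ g_i\quad\text{on }B,\qquad g_i\text{ a branch of }T^{-k}\quad(i=1,2).\end{equation}

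\paragraph{Extension to infinity.} Let $\mathcal U(z,\nu)$ be the union of $B(z,\rho)$ and the sector $\{z+t\nu e^{i\vartheta}:t>0,\ |\vartheta|<5\pi/12\}$. Put $\mathcal U=\mathcal U(x,\nu)$.

\begin{lem}\label{ext}
The maps $g_i$ extend to self-maps of $\mathcal U$. Each sends the closed interval of directions of $\mathcal U$ at infinity into its interior. The map $h$ extends to a locally univalent function on $\mathcal U$, with $h(\mathcal U\setminus B)\subset\Omega_a$.
\end{lem}

\begin{proof}
Let $(y',m')$ be the image of a support pair $(y,m)$ of $K_{c_0}$. The sector at $y'$ is the intersection of two half-planes. By \eqref{angle}, their normals make an angle at most $\pi/3+\pi/12$ with $y'-c_0$, so their closures miss $c_0$. By Lemma \ref{lag}, the inverse branch maps the closed sector at $y'$, minus its vertex, into the open sector at $y$.

The inclusion is also strict at infinity, where angles measured from the direction of $y'-c_0$ are divided by $r$. The branch contracts by at least $1/r$, because its image lies outside the unit disk.

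For small $\eta_2$, compactness now shows that the inverse branch of $T$ maps $\mathcal U(z_{n+1},\nu_{n+1})$ into $\mathcal U(z_n,\nu_n)$. It sends points outside the disk to points of the sector at distance at least $\kappa\rho$ from the vertex. The same holds with $(x,\nu)$ in place of $(z_n,\nu_n)$ for $n\in\mathcal N$. This proves the assertions about $g_i$.

The map $h_n^*$ has distortion $O(\rho)$ on $B(z_n,\rho)$, and it sends $(z_n,\nu_n)$ to a $C\eta_2$-supporting pair. So it maps the part of the sector with $\kappa\rho\le|z-z_n|\le\rho$ into $\Omega_a$.

Repeat periodically the orbit segment defining $g_1$, and use \eqref{exact} to extend the maps $h_n^*$, by induction on the distance to the vertex. The domains are star-shaped and orbits in $\Omega_a$ avoid $0$. So the forward branches continue without obstruction, and the new values lie in $\Omega_a$.
\end{proof}

\begin{lem}\label{bott}
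There is a disk $B'\subset B$ near $x_1$ on which $\tilde W\circ h=\alpha W$, with $\alpha$ a positive rational number. Here $\re W$ and $\re\tilde W$ are the rates of escaping orbits of $z\in B'$ and of $h(z)$. These orbits and the holomorphic functions $W,\tilde W$ are specified by eventually periodic choices of branches.
\end{lem}

\begin{proof}
Use the coordinate $Z=\log z$ on a half-strip $\Pi$ covering slightly less than the far part of $\mathcal U$. The inverse of $g_j$ lifts to a map
\[T_j(Z)=r^k(Z-i\vartheta_j)+i\vartheta_j+o(1),\]
defined on a right half-plane. Here $\vartheta_j\in\pi\mathbb Q$, and by Lemma \ref{ext} the line $\operatorname{Im}Z=\vartheta_j$ runs inside $\Pi$. Let $\Gamma_j$ be the series \eqref{rate} for the orbit obtained by iterating $T_j$. Then $W_j=Z-i\vartheta_j+\Gamma_j$ satisfies $W_j\circ T_j=r^kW_j$.

Put $H(Z)=\log h(e^Z)$. Far points of $\Pi$ are high $T_1$-iterates of points in a fixed compact set, which $h$ sends into $\Omega_a$. So $\re H\to\infty$ on $\Pi$. Continuing \eqref{loops} gives $H\circ T_j=\tilde T_j\circ H$, where $\tilde T_j$ is a lift of a branch of $\f_a^k$. Define $\tilde W_j$ from $\tilde T_j$ as above, and put $Q_j=\tilde W_j\circ H\circ W_j^{-1}$.

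Then $Q_j(r^kt)=r^kQ_j(t)$, so $Q_j$ extends to a sector around the positive axis. On that axis $Q_j(t)/t$ and $Q_j'(t)$ are periodic in $\log t$, and $Q_j'\ne0$. At $Z=W_1^{-1}(t)$, put
\[\Theta=(W_2-W_1)(Z),\qquad\tilde\Theta=(\tilde W_2-\tilde W_1)(H(Z)).\]
Both are bounded, and $Q_2(t+\Theta)=Q_1(t)+\tilde\Theta$. Hence $Q_2-Q_1$ is bounded, so $Q_1=Q_2=:Q$ by periodicity. Since $Q''=O(1/t)$, we obtain $\tilde\Theta\sim Q'(t)\Theta$ as $t\to\infty$.

We have $W_1\ne W_2$ because $g_1\ne g_2$. By \eqref{diff}, $\Theta\sim Ae^{-\gamma t}$ with $A\ne0$, where either $\gamma=0$ and $A\in\pi i\mathbb Q$, or $\gamma$ is a power of $r$. Likewise $\tilde\Theta\sim\tilde Ae^{-\tilde\gamma Q(t)}$. Therefore
\[Q'(t)\,e^{\tilde\gamma Q(t)-\gamma t}\longrightarrow\tilde A/A.\]
Since $|Q'|$ is bounded above and below and $\re Q\to\infty$, the numbers $\gamma,\tilde\gamma$ are both zero or both positive.

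In the first case, periodicity gives $Q'\equiv\tilde A/A$. In the second, $\tilde\gamma Q(t)-\gamma t=O(\log t)$, and periodicity gives $Q(t)=\gamma t/\tilde\gamma$. In both cases $Q(t)=\alpha t$ with $\alpha$ positive and rational. Pull this relation back into $B$ by an iterate of $g_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We now let the parameter vary. The periodic points $x_i$ and $\tilde x_i=h(x_i)$ continue holomorphically for $c$ near $a$, and so do $W$ and $\tilde W$. Let $h_c$ be the map on $B$ that is linear in the Koenigs coordinates at $x_1(c)$ and $\tilde x_1(c)$ and sends $x_2(c)$ to $\tilde x_2(c)$. By \eqref{loops}, $h_a=h$.

Choose a disk $U_1\ni a$ and shrink $B'$ so that both sides of
\begin{equation}\label{r1}\tilde W_c(h_c(z))=\alpha W_c(z)\end{equation}
are holomorphic on $U_1\times B'$. By Lemma \ref{chart}, there are a large $n\in\mathcal N$ and a disk $U_2\subset U_1$ containing $a$ such that $\Phi_n(U_2)$ lies in $B$ and meets $B'$. On $U_2$ consider the equation
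\begin{equation}\label{r2}h_c(\Phi_n(c))=\tilde\Phi_{m(n)}(c).\end{equation}
Both equations hold at $c=a$, by Lemma \ref{bott} and \eqref{exact}.

We may take $U_1,U_2,B'$ with rational centers and radii. The two equations are then determined by finitely many integers, rational numbers and choices of branches, so there are only countably many possibilities. As $P$ contains uncountably many transcendental points, uncountably many of them give the same equations. For those equations, \eqref{r1} and \eqref{r2} hold identically.

On the open set $U_2\cap\Phi_n^{-1}(B')$ we obtain
\[\re\tilde W_c(\tilde\Phi_{m(n)}(c))=\alpha\re W_c(\Phi_n(c)).\]
So two distinct families of escaping critical orbits have proportional rates. This contradicts Lemma \ref{rig}. Hence $N=1$.
\end{proof}

\section{Density}\label{s8}

\begin{proof}[Proof of Theorem \ref{A}]
For the three exceptional pairs, the bound $s(1+s)^{1/(r-1)}$ equals $9/8$, $2.26\ldots$ and $4.66\ldots$. By Theorems \ref{B} and \ref{D}, it therefore suffices to approximate an exposed unbranched parameter $c_0$ that has exactly one bounded critical orbit $(z_n)$.

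Fix $\eta\ll\kappa_0$. By Theorem \ref{C}, $z_j\in V_\eta$ for $j\ge n_0$. For $c$ near $c_0$, all side branches of the critical orbit before time $n_0$ escape.

Choose large $n<n'$ with $|z_n-z_{n'}|<\eta$. For $c$ in a neighborhood of $c_0$ that does not depend on $n$ or $n'$, the inverse branches of $T_c$ along $z_n,\dots,z_{n'}$ compose to a contraction of $B(z_n,C\eta)$. Its fixed point $x(c)$ is holomorphic in $c$, and the cycle of $x(c)$ lies in $V_{C\eta}$.

By Lemma \ref{chart} and Rouch\'e's theorem, there is a parameter $a$ with
\[\Phi_n(a)=x(a),\qquad|a-c_0|\le C\eta/|\Phi_n'(c_0)|.\]
The orbit $\Phi_j(a)$ is preperiodic, never returns to $0$, and stays in $V_{C\eta}$ for $j\ge n_0$. By Lemma \ref{T} it is the only bounded critical orbit. So $a$ is a Misiurewicz point, and $a\to c_0$ as $n\to\infty$.

It remains to see that $a\in\partial M$. For large $j$, Lemma \ref{chart} shows that $\Phi_j$ maps an arbitrarily small neighborhood of $a$ over $B(\Phi_j(a),\kappa_0/2)$, with the intermediate iterates in $V_{\delta_0}$. This disk contains a point at distance at least $\kappa_0/4$ from $\mathcal H_{c_0}$. At the corresponding parameter, the continued orbit escapes, and so do all side branches. That parameter lies outside $M$, so $a\in\partial M$.
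\end{proof}

\begin{remark}\label{trans}
Let $k$ be the eventual period of the critical orbit of $a$. Lemma \ref{chart} gives $|\Phi_{j+k}'(a)|>|\Phi_j'(a)|$ for large $j$, so $\Phi_{j+k}-\Phi_j$ has a simple zero at $a$. Along the cycle, increasing $j$ only multiplies the derivative of this difference by a nonzero factor. This is the transversality condition of \cite{S3}, so the similarity theorem of that paper applies at every point constructed above.
\end{remark}

\end{document}
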